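\documentclass[aps,prd,10pt,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Hadronic lensing by multi-vortex black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fate of light rays around black holes supported by superfluid pionic vortices, for every admissible number and arrangement of vortices and without a weak-field expansion. At all but finitely many frequencies, we prove that almost every ray from infinity arrives along a direction in which the effective photon mass vanishes, and is either absorbed or leaves along such a direction. In the existing probe model these directions are the vortex cores. The asymptotic deflection then takes finitely many values, and the known equatorial formula concerns an unstable family of rays of measure zero. We also remove the probe approximation. A chiral rotation turns each black hole into an exact solution of the Einstein--Maxwell--pion equations, on which the Proca equation is the exact linearized equation for light, and the rays are then collimated onto walls. Finally, we obtain the exit direction at high frequency, the exact magnification along cores and walls, and a photon--pion conversion that polarizes the guided light.
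\end{abstract}

\maketitle

\section{Introduction}

The bending of light is a standard probe of compact objects and of the matter around them~\cite{Bartelmann}. When that matter is dispersive, photons behave as massive particles and lensing becomes chromatic, as is well understood for plasmas~\cite{BKT,PT}. Canfora, Corral and Diez recently derived the analogous effect of a pionic background~\cite{CCD}. Treating the Maxwell field as a probe of the nonlinear sigma model (NLSM), they found a position-dependent photon mass, and they computed the weak-field deflection of equatorial rays by the two-vortex member of a family of pionic black holes~\cite{CGHV,CGHO}. They left open the multi-vortex case, where they expected additive weak deflections, as well as the strong-field regime, polarization effects and backreaction.

Graded-index fibers suggest what to expect. A ray in such a fiber is repeatedly pushed back toward the maximum of the refractive index, and its final direction is that of the fiber. Around a pionic black hole the photon mass depends only on the angles, so its zeros form ducts that extend to infinity. Indeed, Canfora, Giacomini, Dimakis and Paliathanasis have argued, by analogy with a Schr\"odinger barrier, that waves starting near a vortex in related cosmologies tend to stay there and produce bright spots~\cite{CGDP}.

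Here we prove that these ducts collect almost all the escaping light, wherever it starts, for every vortex configuration. We also construct versions of these lenses that need no probe approximation. The underlying mechanism is known from potentials that are homogeneous of degree zero. In flat space, Herbst showed that such potentials steer classical orbits toward critical directions~\cite{Herbst}. For Morse potentials, quantum states concentrate at the minima~\cite{HS}, also on conical manifolds~\cite{HMV}. We borrow the use of the radial velocity as a monotone quantity from that literature, and a convergence argument from Haraux and Jendoubi~\cite{HJ}. Those results do not cover our problem, which has a horizon and a potential that is never Morse. The potential has critical curves and can have saddles of arbitrarily high order. We handle the latter with a focusing estimate that exploits the holomorphy of the pion field.

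Section~\ref{sec:theory} introduces the backgrounds, and Sec.~\ref{sec:eikonal} derives their geometric optics with backreaction included. The collimation of light is proved in Sec.~\ref{sec:rays}. Section~\ref{sec:lensing} gives the resulting deflection, magnification and polarization, and Sec.~\ref{sec:conclusions} contains our conclusions.

\section{The theory}\label{sec:theory}

We follow the conventions of Ref.~\cite{CCD} and set the cosmological constant to zero. The pion field is $U=X_0\mathbb{I}+X_jt_j$, with $X$ a unit vector in $\mathbb{R}^4$. Its charged part is $\psi=X_1+iX_2=\sin\alpha\sin\Theta\,e^{i\Phi}$. The action reads
\begin{equation}
I=\int\dd^4x\sqrt{-g}\left[\frac{R}{2\kappa}-\frac14F_{\beta\nu}F^{\beta\nu}-\frac K2|DX|^2\right],
\end{equation}
where $D\psi=(\nabla-2iA)\psi$, while $D=\nabla$ on $X_0$ and $X_3$. The field equations are
\begin{subequations}\label{eom}
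\begin{align}
R_{\beta\nu}&=\kappa K\,D_\beta X\cdot D_\nu X+\kappa T^{\rm em}_{\beta\nu}\,,\\
D^\nu D_\nu X&=-|DX|^2X\,,\\
\nabla^\beta F_{\beta\nu}&=J_\nu\equiv4K|\psi|^2A_\nu-2K\,\mathrm{Im}(\bar\psi\nabla_\nu\psi)\,.
\end{align}
\end{subequations}
The effective photon mass is $\mu_0|\psi|$, with $\mu_0=2\sqrt K$. With the physical electric charge restored, $\mu_0=ef_\pi\simeq28$~MeV.

The black holes of Ref.~\cite{CGHV} have the line element
\begin{equation}\label{metric}
\dd s^2=-f\dd t^2+\frac{\dd r^2}{f}+r^2h\,,\qquad f=1-\frac{2m}{r}\,,
\end{equation}
where $m>0$ and $h=e^P|\dd z|^2$ is a metric on the Riemann sphere $\Sigma$. The vortices are specified by a rational function $W(z)$ of degree $N\geq1$, whose zeros and poles are the vortex cores. It defines a unit vector $\bm n$ through
\begin{equation}
n_1+in_2=\frac{2W}{1+|W|^2}\,,\qquad n_3=\frac{1-|W|^2}{1+|W|^2}\,.
\end{equation}
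This map is harmonic and conformal, so $\dd\bm n\cdot\dd\bm n=\rho\,h$ with $\rho\geq0$. Let $X$ be $\bm n$, placed in any great two-sphere of $S^3$. Then the Einstein and pion equations with $A=0$ reduce to~\cite{CGHV}
\begin{equation}\label{horizon}
\mathcal K=1+\kappa K\rho\,,
\end{equation}
where $\mathcal K$ is the Gaussian curvature of $h$. By the Gauss--Bonnet theorem, $h$ has area $4\pi(1-\kappa KN)$, so we must have $\kappa KN<1$.

A standard variational argument shows that this bound is also sufficient. Write $h=e^{2\phi_0+2\phi_1}h_0$ and $\rho h=\rho_0h_0$, where $h_0$ is the unit round metric. The average of $\rho_0$ is $\langle\rho_0\rangle=N$, so we can solve $\Delta_0\phi_0=\kappa K(N-\rho_0)$. Equation~\eqref{horizon} becomes $c-\Delta_0\phi_1=e^{2\phi_0+2\phi_1}$, with $c=1-\kappa KN$. Up to a constant shift of $\phi_1$, this is the Euler--Lagrange equation of
\begin{equation}
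\langle|\nabla\phi_1|^2\rangle-c\ln\langle e^{2\phi_0+2\phi_1}\rangle\,,\qquad\langle\phi_1\rangle=0\,.
\end{equation}
Onofri's inequality $\ln\langle e^{2\phi_1}\rangle\leq\langle|\nabla\phi_1|^2\rangle$~\cite{Onofri} makes this functional coercive for $0<c<1$, and hence it has a smooth minimizer. Everything below holds for any smooth solution of Eq.~\eqref{horizon}.

The metric does not depend on which great two-sphere is chosen, but the photon mass does. Writing $V$ for the squared mass, we consider two choices related by a constant chiral rotation:
\begin{subequations}\label{orient}
\begin{align}
X&=(n_3,n_1,-n_2,0)\,,& V&=\mu_0^2(1-n_3^2)\,,\label{vortex}\\
X&=(n_1,n_3,0,n_2)\,,& V&=\mu_0^2n_3^2\,.\label{wall}
\end{align}
\end{subequations}
We call Eq.~\eqref{vortex} the \emph{vortex orientation}. It is the one used in Refs.~\cite{CCD,CGHV}, and its photon mass vanishes at the cores. It carries a nonzero current at $A=0$, so it does not solve the Maxwell equation and serves only as a probe model.

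We call Eq.~\eqref{wall} the \emph{wall orientation}. Here $\psi$ is real and the current vanishes at $A=0$. Therefore, every black hole of the family is an exact solution of the full system~\eqref{eom} in this orientation. Its photon mass vanishes on the curve $|W|=1$, which sweeps out walls as $r$ varies.

\section{Eikonal approximation}\label{sec:eikonal}

Consider any solution of Eqs.~\eqref{eom} with $A=0$ and $X_2=0$. It is invariant under charge conjugation, $(A,X_2)\to(-A,-X_2)$. At linear order, the odd perturbations $a_\nu=\delta A_\nu$ and $\zeta=\sqrt K\,\delta X_2$ therefore decouple from the metric and from the other pions. In terms of the smooth, signed mass $\mu=\mu_0X_1$, they obey
\begin{subequations}\label{lin}
\begin{align}
\nabla^\beta\delta F_{\beta\nu}&=\mu^2a_\nu-\mu\nabla_\nu\zeta+\zeta\nabla_\nu\mu\,,\\
(\Box+|\nabla X|^2)\zeta&=2a^\nu\nabla_\nu\mu+\mu\nabla^\nu a_\nu\,.
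\end{align}
\end{subequations}
Where $\mu\neq0$, the first equation is the Proca equation of Ref.~\cite{CCD} for $a-\dd(\zeta/\mu)$, and the second follows from its divergence. On these backgrounds, the Proca equation thus already contains the whole linear response of the pions and of gravity.

The Proca variable is singular on the walls, which is where the light will go. We use instead the gauge freedom $(a,\zeta)\to(a+\dd\Lambda,\zeta+\mu\Lambda)$ to impose the 't~Hooft condition $\nabla^\nu a_\nu=\mu\zeta$. This gives the regular system
\begin{subequations}
\begin{align}
(\Box-\mu^2)a_\nu-R_\nu{}^\beta a_\beta&=2\zeta\nabla_\nu\mu\,,\\
(\Box-\mu^2+|\nabla X|^2)\zeta&=2a^\nu\nabla_\nu\mu\,.
\end{align}
\end{subequations}
In the eikonal limit, the scale $\ell$ of the background is large at fixed frequency and fixed $\mu_0$. Then $\nabla\mu$ is of order $\ell^{-1}$, whereas $R_{\beta\nu}$ and $|\nabla X|^2$ are of order $\ell^{-2}$. We insert $(a_\nu,\zeta)=\mathcal A\,(\mathsf e_\nu,i\mathsf e_\pi)e^{iS}$ and set $k_\nu=\nabla_\nu S$. The leading order gives
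\begin{equation}\label{disp}
k_\nu k^\nu=-\mu^2\,,\qquad k^\nu\mathsf e_\nu=\mu\,\mathsf e_\pi\,.
\end{equation}
At the next order, normalizing the amplitude by $\nabla_\nu(\mathcal A^2k^\nu)=0$, we find
\begin{equation}\label{transport}
k^\beta\nabla_\beta\mathsf e_\nu=\mathsf e_\pi\nabla_\nu\mu\,,\qquad k^\beta\nabla_\beta\mathsf e_\pi=-\mathsf e^\nu\nabla_\nu\mu\,.
\end{equation}
These equations preserve $\bar{\mathsf e}^\nu\mathsf e_\nu+|\mathsf e_\pi|^2$ and the constraint in Eq.~\eqref{disp}. All three physical polarizations thus follow the same rays, even through $\mu=0$, while the mass gradient rotates them into one another. In the vortex orientation we adopt the probe dispersion relation of Ref.~\cite{CCD}, which has the same form $k_\nu k^\nu=-V$.

\section{Light rays around multi-vortex black holes}\label{sec:rays}

Fix the conserved frequency $\omega=-k_t>0$. Let $x\in\Sigma$ be the angular position of the ray and $p$ its conjugate momentum. From now on, norms and gradients on $\Sigma$ refer to $h$. The rays are the orbits of
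\begin{equation}
2\mathcal H=-\frac{\omega^2}{f}+fk_r^2+\frac{|p|^2}{r^2}+V(x)=0\,.
\end{equation}
The potential is not of the separable form of Ref.~\cite{PT}, and $h$ need not have any symmetry.

Let $\lambda$ be the Hamiltonian parameter. We define $u=\dd r/\dd\lambda$, $w=p/r$ and $\epsilon=m/r$, and denote by a prime the covariant derivative with respect to $\tau=\int\dd\lambda/r$. Hamilton's equations become
\begin{subequations}\label{rays}
\begin{gather}
r'=ru\,,\qquad x'=w\,,\qquad w'=-uw-\tfrac12\nabla V\,,\\
u'=(1-3\epsilon)|w|^2-\epsilon V\,,\label{uprime}\\
u^2+fE=\omega^2\,,\qquad E\equiv|w|^2+V\,.\label{shell}
\end{gather}
\end{subequations}
They imply the exact relation
\begin{equation}\label{friction}
E'=-2u|w|^2\,,
\end{equation}
so an outgoing ray moves on $\Sigma$ like a particle subject to friction.

The flow has no fixed points on the five-dimensional shell~\eqref{shell}, and it preserves the Liouville volume there. ``Almost every'' refers to this volume. Equivalently, it refers to the measure $\dd^2x\,\dd^2p$ on a sphere of constant $r$, which is preserved as rays pass from one sphere to another.

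In both orientations, $V$ has three kinds of critical points: its zeros, its maxima $V=\mu_0^2$, and the branch points of $W$ with $0<V<\mu_0^2$. We call the last ones stagnation points, and there are at most $2N-2$ of them. We assume that $\omega^2$ is not a critical value of $V$, which excludes at most $2N-1$ frequencies. We write $Q=|w|+|\nabla V|$, and use $c$ and $C$ for positive constants. The argument has three steps.

\subsection{Escape and absorption}

For $r\geq4m$, Eq.~\eqref{shell} bounds $u$ and $w$. By compactness, there is a $u_0>0$ such that $Q\geq c$ whenever $|u|\leq3u_0$ and $r$ is large enough. Otherwise, there would be a limit point with $u=\epsilon=Q=0$, and $\omega^2$ would be a critical value.

The function $G=u-\eta\,w\cdot\nabla V$ satisfies
\begin{align}
G'={}&(1-3\epsilon)|w|^2-\epsilon V+\tfrac\eta2|\nabla V|^2\nonumber\\
&+\eta u\,w\cdot\nabla V-\eta\Hess V(w,w)\,.
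\end{align}
For a small fixed $\eta>0$ and $r\geq4m$, we have $|G-u|\leq u_0$ and $G'\geq cQ^2-\mu_0^2\epsilon$. Hence there are $r_*$ and $c_*>0$ such that
\begin{equation}
G'\geq c_*\quad\text{if}\quad r\geq r_*\ \text{and}\ |G|\leq2u_0\,.
\end{equation}

Suppose that a ray has $u\geq0$ at a radius larger than $r_*e^{6u_0^2/c_*}$. While $r\geq r_*$, it keeps $G\geq-u_0$, and hence $u\geq-2u_0$. It reaches $G\geq2u_0$ within a time $3u_0/c_*$, during which $\ln r$ drops by at most $6u_0^2/c_*$. From then on $G\geq2u_0$, so $u\geq u_0$ forever. Every ray is therefore absorbed, stays bounded, or escapes with $u\geq u_0$ at late times.

The bounded case is exceptional for rays arriving from infinity. If such a ray enters $r<3m$, it has $u<0$ at some point there, and Eq.~\eqref{uprime} shows that it is absorbed. Now consider the set of states whose future stays in $3m\leq r\leq r_1$, for a given $r_1$. This set has finite volume and is mapped into itself by a volume-preserving flow. Almost all of its points therefore have their entire past in it as well, and they do not come from infinity. This is the classical capture argument of celestial mechanics.

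\subsection{The limiting direction}

Along an escaping ray, $u_0\leq u\leq\omega$ at late times. For $\mathcal E=E+\eta\,w\cdot\nabla V$ with $\eta>0$ small enough, Eqs.~\eqref{rays} then give
\begin{align}
\mathcal E'={}&-2u|w|^2-\tfrac\eta2|\nabla V|^2-\eta u\,w\cdot\nabla V\nonumber\\
&+\eta\Hess V(w,w)\leq-cQ^2\,.
\end{align}
Since $\mathcal E$ is bounded, $Q^2$ is integrable. Since $Q$ is also Lipschitz in $\tau$, it tends to zero. Thus $\mathcal E$ and $V$ converge to a common critical value $V_+$, and $\omega^2-V_+\geq u_0^2$.

The function $V$ is real analytic on the compact surface $\Sigma$. It therefore obeys the \L ojasiewicz inequality~\cite{Loj}: for some $0<\theta\leq1/2$, one has $|V-V_+|^{1-\theta}\leq C|\nabla V|$ whenever $|V-V_+|$ is small. At late times, it follows that $(\mathcal E-V_+)^{1-\theta}\leq CQ$. As in Ref.~\cite{HJ}, we deduce $-[(\mathcal E-V_+)^\theta]'\geq cQ$ as long as $\mathcal E>V_+$. If $\mathcal E$ reaches $V_+$, then $Q$ vanishes from that time on. In either case,
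\begin{equation}\label{L1}
\int^\infty\left(|w|+|\nabla V|\right)\dd\tau<\infty\,.
\end{equation}
The path on $\Sigma$ has finite length, and so it converges to a critical point $x_+$ of $V$.

It is now convenient to use $s=\ln(r/m)$ as the parameter and $v=\dd x/\dd s=w/u$ as the velocity. For any outgoing ray, Eqs.~\eqref{rays} are equivalent to $\dd\epsilon/\dd s=-\epsilon$ together with
\begin{align}\label{seq}
\frac{Dv}{\dd s}={}&-v-(1-3\epsilon)|v|^2v\nonumber\\
&-\frac{1+f|v|^2}{\omega^2-fV}\left(\tfrac12\nabla V-\epsilon Vv\right).
\end{align}
An escaping ray tends to the equilibrium $(\epsilon,x,v)=(0,x_+,0)$. Around this point, the angular displacement $\xi$ obeys the linearized equation
\begin{equation}\label{jacobi}
\xi_{ss}+\xi_s+\frac{\Hess V(x_+)}{2(\omega^2-V_+)}\,\xi=0\,.
\end{equation}

\subsection{Exclusion of massive directions}

It remains to show that the rays with $V_+>0$ have measure zero.

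\emph{Maxima.} Suppose that $V_+=\mu_0^2$. At late times $E$ decreases to $\mu_0^2$, so
\begin{equation}
0\leq E-\mu_0^2\leq|w|^2\,,\qquad0\leq\mu_0^2-V\leq|w|^2\,.
\end{equation}
Equation~\eqref{friction} reads $\dd E/\dd s=-2|w|^2$. The first inequality then shows that $r^2(E-\mu_0^2)$ is nonincreasing. Since $E-\mu_0^2=2\int_s^\infty|w|^2\dd s$, the integrals $\int_s^{s+1}|p|^2\dd s$ are bounded.

The smooth nonnegative function $\mu_0^2-V$ satisfies $|\nabla V|^2\leq C(\mu_0^2-V)$. The second inequality therefore gives $|Dp/\dd s|=r|\nabla V|/2u\leq C|p|$, which turns the integral bound into a pointwise bound on $|p|$. Thus, for some integer $j$, the ray is outgoing and satisfies
\begin{equation}
|p|\leq j\,,\qquad\mu_0^2-V\leq j^2/r^2
\end{equation}
at all $r\geq j$. The measure $\dd^2x\,\dd^2p$ of this region tends to zero as $r\to\infty$, because the set of maxima has zero area. By Liouville's theorem, these rays form a null set for each $j$.

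\emph{Simple stagnation points.} Near a stagnation point, choose a holomorphic coordinate such that $W=W_0+z^q$, with $q\geq2$. As a function of $W$, the potential has a nonzero gradient at $W_0$. Therefore,
\begin{equation}\label{monkey}
V=V_++\mathrm{Re}(\beta z^q)+O(|z|^{2q})\,,\qquad\beta\neq0\,.
\end{equation}
For $q=2$, the Hessian has one positive and one negative eigenvalue. By Eq.~\eqref{jacobi}, the equilibrium is hyperbolic with one unstable direction. Its stable manifold is four-dimensional and has zero volume.

\emph{Degenerate stagnation points.} For $q\geq3$, the Hessian vanishes and Eq.~\eqref{jacobi} is inconclusive. We show instead that such a point cannot focus a bundle of rays. The expansion~\eqref{monkey} gives $|\nabla V|\geq c|z|^{q-1}$ and $|\partial^2V|\leq C|z|^{q-2}$. Because its leading term is harmonic, it also gives $|\Delta V|\leq C|z|^{2q-2}$. Since $2q-4\geq q-1$, we obtain
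\begin{equation}\label{harm}
|\partial^2V|^2+|\Delta V|\leq C|\nabla V|\,.
\end{equation}

In this chart, write Eq.~\eqref{seq} as $x_{ss}=-x_s+\mathcal F(s,x,x_s)$. The derivatives of $\mathcal F$ are
\begin{align}
\mathsf A=\frac{\partial\mathcal F}{\partial x}&=-\frac{e^{-P}\partial^2V}{2(\omega^2-fV)}+O(|v|+|\nabla V|+\epsilon)\,,\nonumber\\
\mathsf B=\frac{\partial\mathcal F}{\partial v}&=O(|v|+\epsilon)\,.
\end{align}
Choose a convex neighborhood $\mathcal U$ of $(x_+,0)$ and a time $s_0$ such that $\|\mathsf A\|+\|\mathsf B\|\leq1/9$ on $\mathcal U$ for $s\geq s_0$. Fix $x(s_0)$, and let $\mathcal S$ be the set of initial velocities $v_0$ whose orbits stay in $\mathcal U$ and converge to $(x_+,0)$. Along each of these orbits, Eqs.~\eqref{L1} and~\eqref{harm} imply that $\tr\mathsf A$, $\|\mathsf A\|^2$ and $\|\mathsf B\|^2$ are integrable in $s$.

Consider the map $v_0\mapsto y(s)=x(s)+v(s)$. Its derivative is $Y=\Xi+\Xi_s$, where
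\begin{equation}\label{Xi}
\Xi_{ss}=-\Xi_s+\mathsf A\Xi+\mathsf B\Xi_s\,,
\end{equation}
with $\Xi(s_0)=0$ and $\Xi_s(s_0)=\mathbb I$. The matrix $M=\Xi_sY^{-1}$ starts at $\mathbb I$, and
\begin{equation}
Y_s=\mathsf CY\,,\qquad M_s=-M+(\mathbb I-M)\mathsf C\,,
\end{equation}
where $\mathsf C=\mathsf A(\mathbb I-M)+\mathsf BM$. As long as $\|M\|\leq2$, these equations give
\begin{equation}\label{Mbound}
\|M\|\leq e^{s_0-s}+9\int_{s_0}^se^{\tilde s-s}\left(\|\mathsf A\|+\|\mathsf B\|\right)\dd\tilde s\leq1\,.
\end{equation}
By continuity, this bound holds for all $s\geq s_0$, and $Y$ stays invertible. Young's convolution inequality, applied to Eq.~\eqref{Mbound}, shows that $\|M\|^2$ is integrable. Hence so is
\begin{equation}
\frac{\dd}{\dd s}\ln\det Y=\tr\mathsf A+\tr\left[(\mathsf B-\mathsf A)M\right],
\end{equation}
and $\det Y$ has a positive limit at every point of $\mathcal S$.

The map $v_0\mapsto y(s)$ is also injective on $\mathcal S$. Indeed, the difference of two orbits solves Eq.~\eqref{Xi} with $\mathsf A$ and $\mathsf B$ averaged over the segment that joins them. Equation~\eqref{Mbound} applies to these averages, so the corresponding $Y$ is invertible.

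Suppose now that $\mathcal S$ has positive area. By Egorov's theorem, $y(s)\to x_+$ uniformly on a subset $\mathcal S'$ of positive area. The area of its image, which equals $\int_{\mathcal S'}\det Y\,\dd^2v_0$, must then tend to zero. This contradicts Fatou's lemma, so $\mathcal S$ is null. Integrating over $x(s_0)$ and taking the union over all large integers $s_0$ completes the proof.

Time reversal gives the same conclusions for incoming rays. We have thus established our main result.

\emph{Take any rational function $W$ with $0<\kappa KN<1$, either orientation in Eq.~\eqref{orient}, and any $\omega>0$ whose square is not a critical value of $V$. Every escaping ray has a limiting direction $x_+$, every ray arriving from infinity has a limiting direction $x_-$, and}
\begin{equation}\label{main}
V(x_+)=0\,,\qquad V(x_-)=0
\end{equation}
\emph{for almost all such rays. Almost every ray arriving from infinity either is absorbed or escapes.}

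Physically, the radial motion damps the angular motion, and the photon settles where it is massless. This happens however close to the horizon, or far from it, the ray passes.

\section{Hadronic lensing along cores and walls}\label{sec:lensing}

\subsection{Deflection}

In the vortex orientation, Eq.~\eqref{main} says that almost every scattered ray joins one core to another, possibly the same one. There are at most $2N$ cores, so the asymptotic deflection takes finitely many values outside a null set.

The exit core is also locally constant. To see this, choose $E_0<\omega^2$ so small that the component $\Omega$ of $\{V<E_0\}$ around a given core contains no other critical point. Suppose that a ray satisfies the open conditions
\begin{equation}\label{trap}
x\in\Omega\,,\qquad u>0\,,\qquad E<E_0\,.
\end{equation}
By Eqs.~\eqref{shell} and~\eqref{friction}, it satisfies them forever and converges to that core. Conversely, every ray escaping along that core eventually satisfies them. The asymptotic deflection is therefore not a sum of small contributions from the individual vortices, even in the weak field.

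The example of Ref.~\cite{CCD} is $W=z$, for which $h=(1-\kappa K)h_0$ and $V=\mu_0^2\sin^2\vartheta$. Almost every scattered ray is then deflected by $0$ or $\pi$. The equatorial rays belong to the exceptional set, since they run along the maximum of $V$. Their path on $\Sigma$ has length $\pi+\delta_{\rm S}$, where $\delta_{\rm S}$ is the Schwarzschild deflection in a homogeneous plasma of frequency $\mu_0$~\cite{BKT}. Their exact deflection is therefore\footnote{The $m$-independent term is positive, as for a global monopole~\cite{BV}. It appears with the opposite sign in Ref.~\cite{CCD}.}
\begin{equation}
\delta=\frac{\pi+\delta_{\rm S}}{\sqrt{1-\kappa K}}-\pi\,.
\end{equation}
By Eq.~\eqref{jacobi}, a generic small angular displacement from the equator grows as $r^{\gamma_+}$, with
\begin{equation}
\gamma_+=\sqrt{\frac14+\frac{\mu_0^2}{(1-\kappa K)(\omega^2-\mu_0^2)}}-\frac12>0\,.
\end{equation}

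At high frequency, we can find the whole trajectory for any $W$, in either orientation. Fix the emission point and direction, and suppose that the null geodesic with these data escapes. Its projection on $\Sigma$ is a geodesic of $h$, whose length is the azimuthal angle swept by the corresponding Schwarzschild ray. Call its endpoint $x_0$.

Given a small $\eta>0$, choose a radius $r_2\geq4m$ where this geodesic is outgoing, has $|v|<\eta$, and lies within $\eta$ of $x_0$. By continuity in $V/\omega^2$, the same holds for the true ray when $\omega$ is large. Beyond $r_2$, Eq.~\eqref{seq} gives $\dd|v|/\dd s\leq-|v|+C\omega^{-2}$, with $C$ independent of $\omega$. Thus
\begin{equation}
|v|\leq\eta\,e^{s_2-s}+C\omega^{-2}\,.
\end{equation}
During an interval $\Delta s=2\ln(\omega/\mu_0)$, the ray moves by at most $\eta+O(\omega^{-2}\ln\omega)$. Afterwards $v=O(\omega^{-2})$, and Eq.~\eqref{seq} shows that $y=\exp_xv$ obeys $y_s=-\nabla V(y)/2\omega^2+O(\omega^{-4})$. We apply Gr\"onwall's inequality in the slow time $T=s/\omega^2$, and let $\omega\to\infty$ and then $\eta\to0$. At every fixed $T>0$, the position of the ray converges to the solution of
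\begin{equation}\label{drift}
\frac{\dd y}{\dd T}=-\frac12\nabla V(y)\,,\qquad y(0)=x_0\,.
\end{equation}

Since $V$ depends only on $|W|$, these trajectories are lines of constant superfluid phase $\arg W$. The ray is first bent by the geometry, arbitrarily strongly, and then slides along such a line. In the vortex orientation, if that line ends at a core, the ray leaves through that core for all large $\omega$. This follows from Eq.~\eqref{trap}, because $|w|=O(\omega^{-1})$ during the drift. For $W=z$, Eq.~\eqref{drift} integrates to
\begin{equation}\label{tan}
\tan\vartheta=\tan\vartheta_0\left(\frac rm\right)^{\mp\sigma},\quad\sigma=\frac{\mu_0^2}{(1-\kappa K)\omega^2}\,,
\end{equation}
with the upper sign for vortices and the lower one for walls. An expansion in the photon mass is thus reliable only while $\sigma\ln(r/m)\ll1$.

\subsection{Magnification and polarization}

Place a source at any radius $r_s>2m$ in a direction where $V=0$. The outgoing radial null geodesic is then a ray, at every frequency. Linearizing Eq.~\eqref{seq} around it gives Eq.~\eqref{jacobi} with $V_+=0$. This now holds at all radii, because every term containing $m$ is of higher order in the displacement.

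At a core, $\frac12\Hess V=\mu_0^2\rho\,h$. On a wall, $\frac12\Hess V=\mu_0^2\,\dd n_3\otimes\dd n_3$, with $|\dd n_3|^2=\rho$. Hence both transverse directions at a core, and the normal direction at a wall, obey
\begin{equation}
\xi_{ss}+\xi_s+\sigma\xi=0\,,\qquad\sigma=\frac{\mu_0^2\rho}{\omega^2}=\frac{\mu_0^2(\mathcal K-1)}{\kappa K\omega^2}\,.
\end{equation}
This extends the definition of $\sigma$ in Eq.~\eqref{tan}, and shows that the local curvature of the horizon fixes the focusing.

Let $L=\ln(r/r_s)$ and $\chi=\sqrt{\sigma-1/4}$. The solution leaving the source with unit slope is $\xi=e^{-L/2}\sin(\chi L)/\chi$. For a massless photon in the same metric, it would be $2e^{-L/2}\sinh(L/2)$. The exact magnification of the radial image, relative to the massless case, is therefore
\begin{equation}\label{mag}
\mathcal M_{\rm wall}=\left|\frac{2\chi\sinh(L/2)}{\sin\chi L}\right|,\quad\mathcal M_{\rm core}=\left|\frac{2\chi\sinh(L/2)}{\sin\chi L}\right|^2.
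\end{equation}

There is a critical frequency $\omega_c=2\mu_0\sqrt\rho$. Above it, $\chi$ is imaginary and there are no foci. The magnification grows as $r^\gamma$ on a wall and as $r^{2\gamma}$ in a core, with $\gamma=\frac12-\sqrt{\frac14-\sigma}$. Below $\omega_c$, the beam refocuses infinitely often, at
\begin{equation}
r_j=r_s\,e^{j\pi/\chi}\,,\qquad j=1,2,\dots
\end{equation}
At fixed phase between the foci, the flux decays as $r^{-1}$ in a core and as $r^{-3/2}$ on a wall, instead of $r^{-2}$.

In the wall orientation, Eq.~\eqref{transport} also gives the polarization of this image. The unit angular vectors tangent and normal to the wall are parallel transported along the radial ray. The gradient $\nabla\mu$ points along the normal, and $|\nabla\mu|\,\dd\lambda=\sqrt\sigma\,\dd s$. Light emitted with $\mathsf e_\pi=0$ therefore keeps its tangential component, while
\begin{equation}
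(\mathsf e_\perp,\mathsf e_\pi)=\mathsf e_\perp(r_s)\,(\cos\Psi,-\sin\Psi)\,,\quad\Psi=\sqrt\sigma\,L\,.
\end{equation}
On the wall, $\zeta$ is gauge invariant and represents a pion. The normal polarization thus oscillates into pions, much as photons do into axions in a magnetic field~\cite{RS}, but here periodically in $\ln r$. Equation~\eqref{mag} refers to the total flux of photons and pions. Initially unpolarized light acquires the degree of linear polarization
\begin{equation}
\Pi=\frac{\sin^2\Psi}{1+\cos^2\Psi}\,,
\end{equation}
and it is completely polarized along the wall when $\Psi=\pi/2$.

\section{Conclusions}\label{sec:conclusions}

We have extended hadronic lensing from the weak deflection of equatorial rays by two vortices to almost all scattered rays around every black hole of the multi-vortex family with vanishing cosmological constant. Light that escapes does so along the zeros of the photon mass. In the probe model, these are the vortex cores. In the wall orientation, where neither the background nor its linear perturbations rely on a probe approximation, they form the curve $|W|=1$. We also found the high-frequency trajectories for arbitrary vortex configurations, and closed expressions for the magnification and polarization of the guided light.

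These results hold within geometric optics and for the action of Ref.~\cite{CCD}. That action omits the pion mass and the chiral anomaly, which is a separate source of birefringence~\cite{BK}. The asymptotic statements use a medium that extends to infinity. For a medium of finite size, the relevant predictions are the finite-distance ones of Sec.~\ref{sec:lensing}. We have not established the dynamical stability of the backgrounds, and it should not be presumed, since a great two-sphere is contractible in $S^3$.

Two problems seem natural next. One is to prove the analogue of Eq.~\eqref{main} for the wave equations~\eqref{lin}, which would also resolve the foci. The other is to solve for the magnetic field sourced by the current in the vortex orientation, and to determine how much of the guiding along the cores survives its backreaction.

\end{document}
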